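\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{u_{\mathrm l}}
\newcommand{\um}{u_{\mathrm m}}
\newcommand{\ur}{u_{\mathrm r}}

\begin{document}

\title{Extreme events in FitzHugh-Nagumo oscillators coupled with a single time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider identical FitzHugh-Nagumo oscillators with delayed diffusive coupling. In simulations of a pair with two delays, Saha and Feudel found an irregular alternation of small oscillations, in-phase events and out-of-phase events, and suggested that the second delay is necessary. We prove that one delay suffices. For an open set of parameters with slow recovery, every sequence of quiet periods, in-phase events and out-of-phase events is realized by a solution. The events can be arbitrarily rare, and the oscillations in quiet periods arbitrarily small. The result extends to several delays, to the synchronization manifold, and to every connected network, where the set of firing units can be prescribed for each event. The solutions lie in a compact invariant set of positive topological entropy. We do not claim that this set is attracting.
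\end{abstract}

\maketitle

\section{Introduction}

Rogue waves, harmful algal blooms and epileptic seizures share a pattern. A system fluctuates weakly for a long time, makes a brief and very large excursion, and repeats it after an irregular interval. Such excursions are called extreme events. Mechanisms known to produce them include interior crises, intermittency, noise-induced transitions and the bubbling of a synchronization manifold~\cite{review}.

Coupled FitzHugh-Nagumo (FHN) units are a standard model for these phenomena. With instantaneous coupling, nonidentical units can generate extreme events~\cite{Ansmann,Karnatak}, and recent work addresses their precursors and their dependence on the network~\cite{Consonni,Hechler}. Saha and Feudel~\cite{SF} studied two identical units with delayed coupling. With one delay, the events were all of one type and too regular to be called extreme. With two delays, they found Poisson-like interevent intervals and long transients in which in-phase and out-of-phase events alternate irregularly. They attributed the transients to a chaotic saddle and concluded that two delays appear to be necessary. Their later studies of riddled basins~\cite{SFriddled} and in-out intermittency~\cite{SFinout} also obtain extreme events from two delays. All of these findings are numerical.

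Here we prove that the same equations produce rare events of both types, in any order, with a single delay. We also treat arbitrary connected networks. To our knowledge, no proof of such dynamics has been published for this model with any number of delays.

The mechanism is as follows. Each unit returns repeatedly to the lower fold of its cubic nullcline. If the delayed recovery variable of its partner has the right value at that moment, the unit continues along the repelling branch as a canard. It can leave that branch to either side, which gives a small oscillation or a spike. The side is a free choice, while the moment of leaving is adjusted so that the next return again meets the right input. The units must supply each other with such inputs forever, without drifting apart in time. We achieve this with an explicit timetable in which all returns descend from one chain.

Section~II introduces the model and its singular limit. Section~III proves the result for one delay, extends it to several delays and larger networks, and derives consequences for entropy and interevent intervals. Section~IV discusses its limits and related work.

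\section{The Model and Its Singular Limit}

We use the equations of Ref.~\cite{SF},
\begin{equation}
\begin{aligned}
\dot x_i&=x_i(a-x_i)(x_i-1)-y_i+\sum_{l=1}^{L}M_l\,\bigl(x_j(t-\tau_l)-x_i\bigr),\\
\dot y_i&=bx_i-cy_i+\sum_{l=1}^{L}M_l\,\bigl(y_j(t-\tau_l)-y_i\bigr),
\end{aligned}
\label{model}
\end{equation}
where $i\in\{1,2\}$, $j=3-i$, $b>0$, $M_l\ge0$ and $M=\sum_l M_l$. Until Sect.~III\,B we take $L=1$ and write $\tau=\tau_1$.

Fix $\gamma\in(0,4)$. We work in the parameter region
\begin{equation}
\sqrt b\le\frac Mb\le\mu_0,\qquad
\Bigl|\frac cb-\gamma\Bigr|\le\frac Mb,\qquad
\Bigl|\frac{ab}{2M}+z_*\Bigr|\le\mu_0,\qquad
|b\tau-T|\le\mu_0 .
\label{region}
\end{equation}
The constants $z_*\in(0,4/27)$ and $T>0$ are chosen below, and the small constant $\mu_0>0$ is chosen last. The region has nonempty interior. For small $\mu_0$ it satisfies $c(1-a)^2<4b$, $ac+b>0$ and $a+c<0$. The only equilibrium of an uncoupled unit is then the repelling origin, so the unit is oscillatory, as in Ref.~\cite{SF}. We write $o(1)$ for quantities that tend to zero with $\mu_0$, uniformly in the region.

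Put $\eps=b$ and $\mu=M/b$, so that $\eps\le\mu^2$. From now on, time is measured in units of $1/b$. The cubic in Eq.~\eqref{model} has its local minimum at
\[
x_f=\frac{1+a-\kappa}{3}=\frac a2+O(a^2),\qquad \kappa=\sqrt{1-a+a^2},
\]
with value $y_f=O(a^2)$. In the variables $u_i=x_i-x_f$ and $z_i=y_i-y_f$, each unit obeys
\begin{equation}
\eps u'=\kappa u^2-u^3-z+\eps\mu\,(U-u),\qquad
z'=u-\tilde\gamma z+\mu\,(Z-z_c).
\label{unit}
\end{equation}
The inputs of unit $i$ are $U_i(t)=u_j(t-b\tau)$ and $Z_i(t)=z_j(t-b\tau)$, and
\[
\kappa=1+O(\mu),\qquad
\tilde\gamma=\frac cb+\mu=\gamma+O(\mu),\qquad
z_c=\frac{(c/b)y_f-x_f}{\mu}=z_*+o(1).
\]

In the limit $\mu=\eps=0$, slow motion takes place on the curve $z=f(u):=u^2-u^3$, which has folds at $(0,0)$ and $(2/3,4/27)$. Define
\[
q(u)=1-\gamma u(1-u),\qquad V(u)=\frac{q(u)}{2-3u},\qquad
\Theta(u)=\int_0^u\frac{2-3s}{q(s)}\,ds .
\]
Then $q>0$ and $f'V=u-\gamma f=uq$. The slow flow is $u'=V(u)$. It is regular at $u=0$, and $\Theta$ measures time along it.

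For $0<h<4/27$, let $\ul(h)<\um(h)<\ur(h)$ be the roots of $f(u)=h$. A \emph{singular loop of height $h$} starts at the origin and climbs the repelling middle branch to $\um(h)$. It then continues in one of two ways.
\begin{itemize}
\item A \emph{small loop} jumps to $\ul(h)$ and descends the left branch to the origin.
\item A \emph{large loop} jumps to $\ur(h)$, climbs to the upper fold, jumps to $u=-1/3$ and descends to the origin.
\end{itemize}
These are the classical canard cycles without and with head~\cite{Benoit,KS}. Their durations are
\[
P_S(h)=\Theta(\um)-\Theta(\ul),\qquad
P_L(h)=\Theta(\um)+\Theta(\tfrac23)-\Theta(\ur)-\Theta(-\tfrac13).
\]
As $h\to0$, they tend to $0$ and to $P_0:=\Theta(\frac23)-\Theta(1)-\Theta(-\frac13)>0$, respectively.

\begin{lemma}\label{durations}
$P_S$ and $P_L$ have positive derivatives, and $P_S(2/27)>P_0$. Small loops of height below $2/27$ lie in $|u|<1/3$.
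\end{lemma}

\begin{proof}
Along each branch, $d\Theta/dh=1/(u-\gamma h)$. The first claim follows from $\ul-\gamma h<0<\um-\gamma h<\ur-\gamma h$. At $h=2/27$ we have $\um=1/3$ and $\ul=(1-\sqrt3)/3$, which gives the last claim. Since $q(1-s)=q(s)$, we have $\Theta(\frac23)-\Theta(1)=\int_0^{1/3}(1-3s)/q\,ds$. Also $q\le1$ on $[0,1]$ and $q\ge1$ for $s<0$. Hence
\[
P_S(\tfrac2{27})-P_0=\int_0^{1/3}\frac{ds}{q}-\int_{-1/3}^{(1-\sqrt3)/3}\frac{2-3s}{q}\,ds
\ge\frac13-(2-\sqrt3)>0. \qedhere
\]
\end{proof}

If a loop begins or ends at time $0$, then on the adjacent slow segment
\[
z=\varphi(t):=f(\Theta^{-1}(t)),
\]
where $\Theta$ is inverted on $(-1/3,2/3)$. The function $\varphi$ is smooth and does not depend on the loop. Its derivative $uq(u)$ has the sign of $t$.

\section{Dynamics of the Coupled Units}

As in Ref.~\cite{SF}, the threshold $x=1/2$ separates small from large oscillations. A \emph{spike} of unit $i$ is a maximal time interval on which $x_i>1/2$.

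We divide time into blocks indexed by $k\in\mathbb Z$. A \emph{program} tells each unit $i$, in each block $k$, either to rest or to fire with an offset $\omega_{i,k}\in[0,P_0/2]$. A block is \emph{quiet} if all units rest. Otherwise it contains an \emph{event}. Equal offsets give an in-phase event and different offsets give an out-of-phase event. One unit may also fire alone.

\subsection{One Delay}

\begin{theorem}\label{main}
Let $0<\gamma<4$ and $0<\delta<1/10$. There are constants $z_*,T,\mu_0>0$ and $D>100P_0$ with the following property. For all parameters in the region~\eqref{region} and every program, Eq.~\eqref{model} with one delay has a bounded solution on $\mathbb R$, and there are times $t_k$ with $|t_{k+1}-t_k-D|<\delta$, such that on each block $[t_k,t_{k+1}]$:
\begin{enumerate}
\item[(i)] If the block is quiet, then $|x_i|<\delta$ for every unit.
\item[(ii)] If unit $i$ rests, then $|x_i|<1/3$.
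\item[(iii)] If unit $i$ fires, it has exactly one spike. The spike begins within $\delta$ of $t_k+\omega_{i,k}$, lasts less than $P_0$, and rises above $1-\delta$.
\end{enumerate}
\end{theorem}

The parameters do not depend on the program, so all these solutions coexist in one system. We first construct a single loop under given inputs, then arrange the loops in time, and finally join them.

\subsubsection{A Single Loop}

A unit that reaches the lower fold with the wrong input does not follow a canard. To have loops available for all inputs, we temporarily cut off the input near the fold. We replace $Z-z_c$ in Eq.~\eqref{unit} by
\begin{equation}
\psi=\max\{-r,\min\{r,Z-z_c\}\},\qquad r=R\,(|u|+|z|+\sqrt\eps),
\label{cutoff}
\end{equation}
with a constant $R$. The cutoff will be inactive on the final solution.

Inputs are \emph{admissible} if $|U|,|Z|\le2$, $U$ is continuous, and $Z$ has Lipschitz constant $5$. Then $|\psi|\le3$ for every $R$. For $u\ne2/3$, define
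\[
w=\frac{\kappa u^2-u^3-z}{\eps}-V(u).
\]
Differentiation gives $\eps w'=(2\kappa u-3u^2-\eps V'(u))u'-z'$. We insert $z=\kappa u^2-u^3-\eps(V+w)$ into the equation for $z'$ and use $f'V=u-\gamma f$. This yields
\begin{equation}
u'=V(u)+w+\mu(U-u),\qquad
\eps w'=f'(u)\,w-\mu\psi+O(\mu|u|+\eps)\,(1+|w|).
\label{w}
\end{equation}
The error bound is uniform for $u$ in compact sets that avoid $2/3$, and it does not depend on $R$.

To \emph{launch} a loop of height $h$ at time $t^*$ means to solve the cut-off equations forward and backward from time $t^*$. The initial point is $(0,h)$ for a small loop and $(2/3,h)$ for a large loop. It lies on the first jump of the singular loop.

\begin{lemma}\label{loop}
Let $H\subset(0,4/27)$ be a compact interval. There are constants $A$ and $R$ such that, for small $\mu_0$, every loop launched with admissible inputs and $h\in H$ exists on an interval $[s^0,s^1]\ni t^*$ with $u=0$ and $z=O(\eps)$ at both ends. Moreover:
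\begin{enumerate}
\item[(a)] The times $s^0,s^1$ and the solution depend continuously on $(t^*,h,U,Z)$. The curve $(t-s^0,u,z)$ has Hausdorff distance $o(1)$ from the graph of the singular loop, jumps included, uniformly in these data.
\item[(b)] If $|Z(s^0)-z_c|\ge A\sqrt\eps$, then $w(s^0)$ is nonzero and has the sign of $Z(s^0)-z_c$. If $|Z(s^1)-z_c|\ge A\sqrt\eps$, then $w(s^1)$ is nonzero and has the sign of $z_c-Z(s^1)$.
\item[(c)] If $|Z-z_c|\le A\sqrt\eps$ at both ends, then $\psi=Z-z_c$ on $[s^0,s^1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\bar u\in(0,1/6]$ such that $|V-\frac12|\le\frac1{16}$ on $[-\bar u,\bar u]$ and $2\bar u\le\min\{\um(h),|\ul(h)|\}$ on $H$. Positive constants $C$, $c_1$, $c_2$ do not depend on $A$ or $R$. Steps 1--3 are classical estimates for relaxation oscillations~\cite{MR}. We include them because they must be uniform in the inputs.

\emph{Step 1: jumps.} In the fast time $t/\eps$, the velocity of $u$ is $f(u)-z+O(\mu)$ and that of $z$ is $O(\eps)$. Fix $\varrho>0$. Within a time $O(\eps)$, the forward solution comes within $\varrho$ of the landing point of the singular jump. Likewise, the backward solution comes within $\varrho$ of $(\um(h),h)$.

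\emph{Step 2: slow segments.} Consider a compact arc of a branch on which $|f'|\ge2c_1$. Run time forward on the outer branches and backward on the middle branch. By Eq.~\eqref{w}, a solution that arrives near the arc at time $t^\circ$ satisfies
\[
|w(t)|\le|w(t^\circ)|\,e^{-c_1|t-t^\circ|/\eps}+C\mu
\]
while $u$ stays in the range of the arc. Since $\eps|w(t^\circ)|=O(\varrho+\mu)$, the integral of $|w|$ over bounded times is $O(\varrho+\mu)$. By Gronwall's inequality, the solution follows the slow flow with an error $O(\varrho+\mu)$. Here $\varrho$ is chosen after the arc.

\emph{Step 3: the upper fold.} For a large loop, consider the box $|u-\frac23|\le\beta$, $|z-\frac4{27}|\le\beta^2/2$, with $\beta$ small and fixed. We have $f(\frac23+s)=\frac4{27}-s^2-s^3$. Step 2, applied down to $u=\frac23+\frac\beta2$, therefore brings the solution into the box. On both vertical sides $u'<0$. Inside, $z'$ has a positive lower bound, because $\frac23-\frac{4\gamma}{27}>\frac2{27}$.

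The solution thus leaves through the top or the left side within a time $O(\beta^2)$. From there $f(u)-z<0$ all the way to the left branch, so Steps 1 and 2 apply again. Since $\beta$ and $\varrho$ are arbitrary, the solution converges to the singular loop until it reaches $u=-\bar u$ on the left branch and, backward in time, $u=\bar u$ on the middle branch. At these two points $|w|\le C\mu$, by Step 2 and $\eps\le\mu^2$.

\emph{Step 4: the lower fold.} Let $t^\circ$ be the time at which $u=-\bar u$ on the left branch. While $u\le0$ and $|w|\le\frac18$, we have $\frac14\le u'\le1$ and $|u|\le-f'(u)\le3|u|$. For $t^\circ\le s\le t$, put
\[
E(s,t)=\exp\Bigl(\frac1\eps\int_s^tf'(u(t'))\,dt'\Bigr),\qquad \Delta=u(s)^2-u(t)^2 .
\]
Then $e^{-6\Delta/\eps}\le E\le e^{-\Delta/(2\eps)}$ and $\Delta\ge(u(s)-u(t))^2$. Using $u(s)$ as the integration variable gives
\begin{equation}
\int_{t^\circ}^tE(s,t)\,\bigl(|u(s)|+\sqrt\eps\bigr)\,ds\le10\,\eps .
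\label{kernel}
\end{equation}
Because $\eps\le\mu\sqrt\eps$, variation of constants in Eq.~\eqref{w} yields
\begin{equation}
\Bigl|w(t)+\frac\mu\eps\int_{t^\circ}^tE(s,t)\,\psi(s)\,ds\Bigr|\le C\mu .
\label{voc}
\end{equation}
On this segment $|z|\le2u^2+\eps$, so $|\psi|\le2R(|u|+\sqrt\eps)$. Equations~\eqref{kernel} and~\eqref{voc} give $|w|\le(C+20R)\mu$. For small $\mu_0$, the bound $|w|\le\frac18$ therefore persists. The solution reaches $u=0$ transversally at a time $s^1$, with $u'=V(u)+o(1)$ on the way and $z(s^1)=O(\eps)$.

The same argument applies backward from $u=\bar u$ and defines $s^0$. Reversing time changes the sign of the integral in Eq.~\eqref{voc}. Transversality and continuous dependence for ordinary differential equations complete the proof of (a).

\emph{Step 5: the signs.} Let $R\ge A$ and $Z(s^1)-z_c\ge A\sqrt\eps$. Since $|s-s^1|\le4|u(s)|$, the Lipschitz bound on $Z$ gives
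\[
\psi(s)\ge\min\{r,Z(s)-z_c\}\ge A\sqrt\eps-20|u(s)| .
\]
The lower bound on $E$ gives $\int_{t^\circ}^{s^1}E(s,s^1)\,ds\ge c_2\sqrt\eps$. Hence $w(s^1)\le\mu(C+200-c_2A)$, which is negative for a large fixed $A$. The other sign of the input is symmetric. At $s^0$ the conclusion is reversed by the sign change in Step 4. This proves (b).

\emph{Step 6: the cutoff.} Put $R=\max\{A,\,20,\,6/\min\{\bar u,\min H\}\}$. Under the hypothesis of (c), the two end segments satisfy $|Z-z_c|\le A\sqrt\eps+20|u|\le r$. On the rest of the loop, Steps 1--3 give $|u|+|z|\ge\frac12\min\{\bar u,\min H\}$. There $r\ge3\ge|Z-z_c|$.
\end{proof}

\subsubsection{The Timetable}

We now choose the constants of Theorem~\ref{main}. By Lemma~\ref{durations}, there is a small $h_L\in(0,2/27)$ with
\[
P:=P_L(h_L)<P_S(2/27),\qquad \ur(h_L)>1-\delta/2,\qquad \Theta(\um(h_L))<\delta/4 .
\]
For an even integer $K\ge8$, put $\lambda=P/K$ and $z_*=P_S^{-1}(\lambda)$. Take $K$ so large that
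\[
z_*<h_L,\qquad (K+1)\lambda<P_S(2/27),\qquad \lambda<\delta/16,
\]
and that small loops of duration at most $3\lambda$ lie in $|u|<\delta/2$. Let $\alpha_-<0<\alpha_+$ be the solutions of $\varphi(\alpha)=z_*$. Then $\alpha_+-\alpha_-=\lambda$. Finally, put
\[
N=2K,\qquad Q=2N-2,\qquad B=2NQ,\qquad D=B\lambda=8(N-1)P,
\]
and
\begin{equation}
T=N\lambda-\alpha_+=(N-1)\lambda-\alpha_- .
\label{T}
\end{equation}

The reason for this choice is the following. Suppose a unit passes the origin at time $n\lambda$, between loops higher than $z_*$. Its recovery variable equals $z_*$ at the times $n\lambda+\alpha_\pm$. By Eq.~\eqref{T}, this value reaches the partner at the times $(n+N)\lambda$ and $(n+N-1)\lambda$. One passage can thus enable two later passages.

Formally, a \emph{passage} is a pair $p=(i,n)$, consisting of a unit and an integer \emph{site}. We write $p^+$ and $p^-$ for the next and the previous passage of the same unit. The loop from $p$ to $p^+$ has \emph{length} $|p|$, the difference of their sites.

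In the basic timetable, both units use the even sites, except that unit 2 uses $kQ+1$ in place of $kQ$ for every integer $k$. The passages
\[
(2,kQ+1),\qquad (1,kQ+N),\qquad k\in\mathbb Z,
\]
form the \emph{backbone}. With $j=3-i$, the \emph{parent} $\hat p$ and the sign $\sigma_p$ of $p=(i,n)$ are
\[
\hat p=(j,n-N+1),\ \ \sigma_p=-1\quad\text{on the backbone},\qquad
\hat p=(j,n-N),\ \ \sigma_p=+1\quad\text{otherwise}.
\]

Given a program, we modify this timetable. Whenever unit $i$ fires in block $k$, put
\[
n_{i,k}=kB+2+2\lfloor\omega_{i,k}/(2\lambda)\rfloor .
\]
Delete the passages $(i,n)$ with $n_{i,k}<n<n_{i,k}+K$, together with all their descendants. The loops that start at the passages $(i,n_{i,k})$ are declared large. All other loops are small.

\begin{lemma}\label{table}
The resulting timetable has the following properties.
\begin{enumerate}
\item[(a)] The parent of each passage $p$ is a passage. If $\sigma_p=+1$, the loop after $\hat p$ has length at least $2$. If $\sigma_p=-1$, the loop before $\hat p$ has length at least $2$.
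\item[(b)] The backbone is a single chain of parents, with sites $N-1$ apart. Every passage reaches it within $2N$ steps from child to parent.
\item[(c)] Large loops have length $K$, and all loops have length at most $K+1$. All sites deleted for block $k$ lie in $(kB+2,(k+1)B-4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the basic timetable. The parent of $(1,kQ+N)$ is $(2,kQ+1)$, whose parent is $(1,(k-1)Q+N)$. Off the backbone, $n-N$ is even, and for $i=1$ it is not a multiple of $Q$. So all parents exist. The only loops of length $1$ run from $(2,kQ+1)$ to $(2,kQ+2)$. They neither start at an even site nor end on the backbone. This proves (a).

Off the backbone, two steps from child to parent return to the same unit and lower the site by $2N\equiv2\pmod Q$. There are $N-1$ even residues modulo $Q$. Within $2N$ steps, an ancestor in unit 1 therefore has residue $N$, unless the backbone was met earlier. This proves (b).

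Next, $[n_{i,k},n_{i,k}+K]\subset[kB+2,kB+N-2]$, because $\omega_{i,k}<K\lambda/2$ and $K\ge8$. This interval contains no backbone site and no multiple of $Q$. Parents of backbone passages are on the backbone, so no backbone passage is deleted. Deletion keeps the parents of all remaining passages and only lengthens loops. It therefore preserves (a) and (b).

By (b), a deleted descendant belongs to a generation $g<2N$. For each unit and each $g$, the deleted sites lie in one open interval of length $K$, with even endpoints in $[kB+gN+2,\,kB+gN+N-2]$. These ranges are disjoint, and they end before $kB+2N^2<(k+1)B-4$. Each endpoint remains a site of that unit or has been shifted by $+1$ in the basic timetable. For $g=0$ it is not shifted. This proves (c).
\end{proof}

The actual passage times will differ slightly from $n\lambda$. Given numbers $d_p\in[-\eta,\eta]$, define
\begin{equation}
t_p=n\lambda+e_p,\qquad e_p=e_{\hat p}+d_p,\qquad e_{(2,1)}=0 .
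\label{times}
\end{equation}
By Lemma~\ref{table}(b), the parent links form a tree. Each $e_p$ is therefore determined by finitely many of the numbers $d$. Two passages whose sites differ by at most $B$ are joined by at most $C_0$ links, where $C_0$ depends only on $K$. For such passages,
\begin{equation}
|e_p-e_{p'}|\le C_0\eta .
\label{rigid}
\end{equation}
This bound is the purpose of the shifted sites. Without them, the passages would form $N$ separate chains, whose timing errors could drift apart.

\subsubsection{Joining the Loops}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P_p$ be $P_S$ or $P_L$, according to the type of the loop that starts at $p$. Put
\[
H_p=\bigl\{h:\ \bigl|P_p(h)-|p|\lambda\bigr|\le2C_0\eta\bigr\}.
\]
Only finitely many such sets occur, over all programs. For $\eta=0$, each is a single height in $(0,2/27)$, and this height exceeds $z_*$ when $|p|\ge2$. We can therefore fix $\eta>0$ so small that:
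\begin{itemize}
\item $C_0\eta\le\lambda/5$, and the $H_p$ are closed intervals in a compact interval $H\subset(0,2/27)$;
\item if $|p|\ge2$, all heights in $H_p$ exceed $\varphi(\alpha_\pm+s)$ for $|s|\le C_0\eta$, and $\alpha_\pm+s\ne0$ for these $s$;
\item the strict bounds involving $\delta$ that we imposed on the large loop and on loops of length at most $3$ hold for all heights in the corresponding $H_p$.
\end{itemize}
Take $A$ and $R$ from Lemma~\ref{loop}, and then take $\mu_0$ small.

\emph{The unknowns.} Let $X$ be the set of the following data:
\begin{itemize}
\item functions $u_i,z_i:\mathbb R\to[-2,2]$ with Lipschitz constants $5/\eps$ and $5$, respectively;
\item for each passage $p$, numbers $d_p\in[-\eta,\eta]$, $h_p\in H_p$ and $\theta_p\in[0,\Theta(\frac23)]$.
\end{itemize}
We use locally uniform convergence for the functions and the product topology overall. The set $X$ is convex, and it is compact by the Arzel\`a--Ascoli and Tychonoff theorems.

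\emph{The map.} A point of $X$ determines admissible inputs $U_i,Z_i$ and, by Eq.~\eqref{times}, times $t_p$. For $p=(i,n)$, launch a loop of the declared type and of height $h_p$ at time $t_p+\theta_p$, with the inputs of unit $i$. Let $[s_p^0,s_p^1]$ be its interval and $w_p^0,w_p^1$ the values of $w$ at its ends. Define the mismatch
\[
\Gamma_p=w_p^0-w_{p^-}^1 .
\]
At $u=0$ we have $z=-\eps(\frac12+w)$. The two loops therefore meet in the $(u,z)$ plane exactly when $\Gamma_p=0$. The new numbers are
\begin{equation}
\begin{aligned}
\theta_p&\mapsto t_p+\theta_p-s_p^0,\\
h_p&\mapsto\Pi_{H_p}\bigl(h_p+(t_{p^+}-t_p)-(s_p^1-s_p^0)\bigr),\\
d_p&\mapsto\Pi_{[-\eta,\eta]}\bigl(d_p-\sigma_p\Gamma_p\bigr),
\end{aligned}
\label{map}
\end{equation}
where $\Pi_I$ denotes the nearest point of the interval $I$.

To obtain the new functions, transfer each loop to $[t_p,t_{p^+}]$ by an affine change of time. Add to its $z$ component the affine function that vanishes at $t_p$ and makes the final value equal to the initial value of the next loop. This correction is $O(\eps)$, and the new functions are continuous.

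The new $\theta_p$ equals $\Theta(\um(h_p))+o(1)$, so it is in range. By Eq.~\eqref{rigid} and $C_0\eta\le\lambda/5$, we have $t_{p^+}-t_p\ge4\lambda/5$, and the change of time increases slopes by a factor of at most $2$. Along the loops, $|u|\le1.1$, $|z|\le0.2$, $|u'|\le1/\eps$ and $|z'|\le2$. Thus $X$ is mapped into itself.

The map is continuous by Lemma~\ref{loop}(a), since a bounded time interval involves only finitely many loops. By the Schauder--Tychonoff theorem~\cite{Tychonoff}, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. We show that such a fixed point is a solution.

\emph{The times match.} The first line of Eq.~\eqref{map} gives $s_p^0=t_p$. Suppose $h_p$ were the upper endpoint of $H_p$. Then
\[
s_p^1-s_p^0=|p|\lambda+2C_0\eta+o(1)>t_{p^+}-t_p,
\]
and the map would decrease $h_p$. The lower endpoint is excluded in the same way. So $h_p$ is interior, and the second line gives $s_p^1=t_{p^+}$. The changes of time are therefore the identity.

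\emph{The states match.} Write $\alpha_p=\alpha_\pm$ for $\sigma_p=\pm1$. Equations~\eqref{T} and~\eqref{times} give $t_p-T=t_{\hat p}+\alpha_p+d_p$. By Lemma~\ref{table}(a) and the choice of $\eta$, this time falls on a slow segment adjacent to $\hat p$. Lemma~\ref{loop}(a) then yields
\begin{equation}
Z_i(t_p)-z_c=\varphi(\alpha_p+d_p)-z_*+o(1).
\label{trigger}
\end{equation}
Suppose $d_p=\pm\eta$. The right side then has the sign of $\pm\sigma_p$ and is bounded away from zero. By Lemma~\ref{loop}(b), $\Gamma_p$ has the same sign, and the map would move $d_p$ away from that endpoint. So $d_p$ is interior, and the third line of Eq.~\eqref{map} gives $\Gamma_p=0$.

\emph{The cutoff is inactive.} Since $\Gamma_p=0$, Lemma~\ref{loop}(b) forces $|Z_i(t_p)-z_c|<A\sqrt\eps$ at every passage. Lemma~\ref{loop}(c) removes the cutoff on every loop. The affine corrections also vanish. Hence the functions $u_i,z_i$ solve Eq.~\eqref{unit} on $\mathbb R$, with their own delayed values as inputs.

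\emph{The solution follows the program.} Let $t_k$ be the time of the passage $(1,kB-2)$. Equation~\eqref{rigid} gives $|t_{k+1}-t_k-D|\le C_0\eta<\delta$. Recall that $x_i=u_i+o(1)$. By Lemma~\ref{table}(c), a quiet block meets only small loops of length at most $3$, which gives (i). A resting unit makes only small loops with heights in $H$, which gives (ii).

A firing unit makes exactly one large loop. The singular loop meets $u=1/2$ only on its two jumps, where $f(u)-z$ equals $\frac18-h_p>0$ and $\frac18-\frac4{27}<0$. The solution therefore crosses $x_i=1/2$ exactly twice, both times transversally. Its spike has height $\ur(h_p)+o(1)>1-\delta$ and duration $\Theta(\frac23)-\Theta(\ur(h_p))+o(1)<P_0$. The onset differs from $t_k+\omega_{i,k}$ by at most
\[
4\lambda+C_0\eta+\Theta(\um(h_p))+o(1)<\delta .
\]
This proves (iii).
\end{proof}

\subsection{Several Delays and Larger Networks}

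Consider a connected undirected graph with $\nu$ vertices and at least one edge. Positive edge weights and self-edges are allowed. Let $W$ be its adjacency matrix, with each row normalized to sum to one. In Eq.~\eqref{model}, replace $x_j(t-\tau_l)$ by $\sum_jW_{ij}x_j(t-\tau_l)$, and likewise for $y$. We allow any number of delays and replace the last condition in~\eqref{region} by
\begin{equation}
\sum_l\frac{M_l}{M}\,\min\{1,|b\tau_l-T|\}\le\mu_0 .
\label{delays}
\end{equation}
For $L=2$, this covers two nearby delays with any division of the coupling strength. It also covers an arbitrary second delay that carries a small share of the coupling.

If the graph is bipartite, we call its two sides \emph{groups}. Otherwise, all units form one group.

\begin{theorem}\label{network}
Theorem~\ref{main} holds for every such network and every program in which the firing units of a group share the same offset within each block. The constants $z_*$, $T$ and $D$ are unchanged, while $\mu_0$ may depend on $W$. In particular, the set of firing units can be prescribed freely in every block.
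\end{theorem}

\begin{proof}
We attach the timetable to groups. In the bipartite case, the two groups take the roles of the two units. Otherwise, the single group uses the sites of unit 2, with backbone sites $kQ+1$ and $kQ+N$, and each parent lies in that group. The proof of Lemma~\ref{table} applies to this case too, since a site off the backbone is never congruent to $N$ modulo $Q$.

We delete sites of a group whenever one of its units fires. The resulting loop of length $K$ is large for the firing units and small for the others. Each unit has its own unknowns $d,h,\theta$ at each site of its group. The inputs are convex combinations of delayed functions, so they remain admissible. Only Eqs.~\eqref{times}, \eqref{rigid} and~\eqref{trigger} need new arguments.

Let $\hat n$ be the parent site of $n$. Replace the recursion in Eq.~\eqref{times} by
\begin{equation}
e_{i,n}=\sum_jW_{ij}\,e_{j,\hat n}+d_{i,n}.
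\label{nettimes}
\end{equation}
For a vector $v$ on a group, let $\langle v\rangle$ be its mean weighted by vertex degree. Let $\mathbf 1$ denote the constant vector on the relevant group. The matrix $W$ is primitive in the nonbipartite case. In the bipartite case, $W^2$ is primitive on each group. The Perron--Frobenius theorem shows that $W^g(v-\langle v\rangle\mathbf 1)$ decays exponentially in $g$.

Number the backbone consecutively by $m\in\mathbb Z$, and write $\mathbf e_m,\mathbf d_m$ for the vectors at its $m$th site. Then
\[
\mathbf e_m=\bar e_m\mathbf 1+\sum_{g\ge0}W^g\bigl(\mathbf d_{m-g}-\langle\mathbf d_{m-g}\rangle\mathbf 1\bigr),
\qquad \bar e_m-\bar e_{m-1}=\langle\mathbf d_m\rangle,\quad \bar e_0=0,
\]
solves Eq.~\eqref{nettimes} on the backbone. The series converges uniformly and is $O(\eta)$. Every other value of $e$ follows in at most $2N$ steps of Eq.~\eqref{nettimes}. It lies within $O(\eta)$ of $\bar e_m$, where $m$ labels its nearest backbone ancestor. Thus $e$ depends continuously on $d$, and Eq.~\eqref{rigid} holds with $C_0$ depending only on $K$ and $W$.

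Condition~\eqref{delays} gives $|Z_i(t)-\sum_jW_{ij}z_j(t-T)|\le5\mu_0$. For $p=(i,n)$, Taylor's formula and Eq.~\eqref{nettimes} turn Eq.~\eqref{trigger} into
\[
Z_i(t_p)-z_c=\sum_jW_{ij}\,\varphi(\alpha_p+e_{i,n}-e_{j,\hat n})-z_*+o(1)
=\varphi'(\alpha_p)\,d_p+O(\eta^2)+o(1).
\]
Choose $\eta$ so small that the quadratic error is below $|\varphi'(\alpha_\pm)|\eta/2$. At $d_p=\pm\eta$, the right side again has the sign of $\pm\sigma_p$ and is bounded away from zero. The rest of the proof is unchanged.
\end{proof}

A single vertex with a self-edge describes the synchronization manifold. Hence every sequence of quiet blocks and in-phase events is also realized by an exactly synchronous solution of the pair. For small $\mu_0$, these solutions coexist with those of Theorem~\ref{main}.

\subsection{Entropy and Interevent Intervals}

Let $\Lambda$ be the closure, in the space of continuous histories, of all histories visited by the solutions constructed above. These solutions are uniformly bounded and uniformly Lipschitz, so $\Lambda$ is compact and invariant.

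\begin{corollary}
For a network of $\nu$ units, the topological entropy on $\Lambda$ is at least $\nu\ln2/(2D+2\delta)$. In particular, the entropy is positive already on the synchronization manifold.
\end{corollary}

\begin{proof}
Take all offsets zero and let block $0$ contain an event, with $t_0=0$. For each of $m$ successive events, choose a nonempty set of firing units, and choose whether the next event comes one or two blocks later. This gives $(2^{\nu+1}-2)^m\ge2^{\nu m}$ words. Each is completed by the time $2(m+1)(D+\delta)$.

Suppose two such solutions differ by less than $1/4$ in every $x_i$ up to that time. Each spike peak of one then lies within a spike of the same unit in the other. Since $P_0>-\Theta(-\frac13)>\frac15>\delta$, an event is confined to a window $[t_k,t_k+2P_0]$. As $D>100P_0$, the windows of the two solutions overlap in pairs, in order, and paired events have the same firing units. Corresponding gaps differ by at most $4P_0<D-3\delta$, so they contain the same number of blocks. The two words thus coincide. Distinct words therefore give separated orbits, which proves the bound.
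\end{proof}

The theorems place no upper bound on the time between events. They also allow Poisson-like statistics. Let each block contain an event independently with probability $\rho$. The event may be of any type, with the leading unit at offset zero. The numbers $G$ of blocks from one event to the next are then independent, with $\Pr(G>x)=(1-\rho)^{\lfloor x\rfloor}$. The interevent interval, measured between first spike onsets, satisfies
\[
|t_{\mathrm{IEI}}-GD|\le3\delta G .
\]
By the strong law of large numbers, for almost every program the upper and lower limiting frequencies of $t_{\mathrm{IEI}}>sD/\rho$ lie between the two values
\[
(1-\rho)^{\lfloor s/(\rho(1\pm3\delta/D))\rfloor}.
\]
Both tend to $e^{-s}$ as $\rho,\delta\to0$. One delay thus supports arbitrarily rare events of both types with nearly exponential interevent intervals. The distribution on programs is our choice here, so this says nothing about typical initial histories.

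Finally, the inequalities in Theorem~\ref{main} are strict and the threshold crossings are transversal. By continuous dependence, every finite part of a program is followed by a nonempty open set of initial histories.

\section{Conclusions}

We have proved that two identical FHN oscillators with one delay possess a chaotic invariant set on which quiet periods, in-phase events and out-of-phase events occur in any order. A second delay is therefore not necessary for this dynamics to exist. The lags within events can be prescribed, and the ratio of event height to quiet amplitude can be made arbitrarily large. The construction works on every connected network. On the synchronization manifold, one is the least possible number of delays: without delay that manifold is a plane, and the Poincar\'e--Bendixson theorem excludes irregular events.

The result has three limits. First, it is asymptotic. It allows the ratio $c/b\approx3.07$ of Ref.~\cite{SF}, but it requires small $M/b$ and does not cover the parameter values simulated there. Second, we have not shown that $\Lambda$ is attracting or hyperbolic, or that typical histories stay near it for long. A second delay may still matter for the length of typical transients. Third, the block that contains an event also contains oscillations of intermediate size, below $1/3$, before the quiet amplitude is restored.

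We close by comparing the argument with earlier rigorous work. The use of the two exits from a repelling slow branch as symbols comes from forced van der Pol type equations~\cite{Levinson,Haiduc}. Pokrovskii, Pokrovskiy and Zhezherun~\cite{PPZ} obtained chaotic canards by topological degree in ordinary differential equations with one fast variable. Joining orbit pieces by annulling scalar mismatches follows Lin~\cite{Lin}, and our boundary sign argument is that of the Poincar\'e--Miranda theorem. Krupa and Touboul analyzed canard explosions in delay equations~\cite{KT1} and found chaos numerically in a single FHN unit with delayed feedback~\cite{KT2}. Canards and mixed-mode oscillations in two FHN units without delay are treated in Refs.~\cite{KP,GLR}. The new ingredient here is the timetable. It lets the delayed units take the place of an external forcing, and its backbone keeps their timing coherent for every program.

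\end{document}
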